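\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\eproof}{\hfill\rule{2.2mm}{3.0mm}}
\newcommand{\esubproof}{\hfill$\square$}
\newcommand{\Proof}{\noindent {\bf Proof.~~}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{conj}[prop]{Conjecture}
\newtheorem{exam}{Example}[section]
\numberwithin{equation}{section}

\begin{document}
\baselineskip 16pt

\title{On the Minimal Number of Digits for an Expanding Base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\alpha$ be an expanding algebraic number with minimal polynomial $f$. At least
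$q=|f(0)|$ digits are needed to give every element of $\Z[\alpha]$ a finite expansion in
base $\alpha$, and Akiyama, Thuswaldner and Za\"{\i}mi asked when $q$ digits suffice. We
prove that they do whenever $f(1)$ has an odd prime factor not dividing $f'(1)$, however
close the conjugates of $\alpha$ are to the unit circle. If $|f(1)|=1$ the minimal number
of digits is $2q-1$. For all other $\alpha$ it is at most $q+1$, provided that no quotient
of two distinct conjugates is a root of unity, and this bound is attained.
\end{abstract}

\maketitle

\section{Introduction}

Every integer has a finite expansion in base $3$ with the digits $-1,0,1$, and in base
$-2$ with the digits $0,1$. In base $2$ no pair of digits will do, and a third digit is
needed. The same question can be asked for any algebraic base. An algebraic number
$\alpha$ is {\em expanding} if all its conjugates have modulus greater than $1$.
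Throughout the paper $\alpha$ is such a number, $K=\Q(\alpha)$, $f\in\Z[x]$ is the
primitive minimal polynomial of $\alpha$, $n=\deg f$, and $q=|f(0)|\geq 2$. For a finite
set $S\subset K$ write
$$
   S[\alpha]:=\Bigl\{\sum_{j=0}^k s_j\alpha^j:~k\geq 0,~s_j\in S\Bigr\},
   \qquad
   s(\alpha):=\min\bigl\{|S|:~S[\alpha]=\Z[\alpha]\bigr\}.
$$
We do not require $0\in S$. A set $S$ with $S[\alpha]=\Z[\alpha]$ meets each of the $q$
residue classes of $\Z[\alpha]$ modulo $\alpha$, so $s(\alpha)\geq q$. Akiyama,
Thuswaldner and Za\"{\i}mi \cite{ATZ15} introduced the quantity $s(\alpha)$, for a
somewhat larger class of bases, and raised the following problem.

\medskip\noindent
{\bf Problem:}~ Characterize the bases $\alpha$ for which $s(\alpha)=q$.

\medskip
With the additional requirement $0\in S$ this is the classical existence problem for
{\em number systems}, studied in lattices by Vince \cite{Vin93} and in number fields by
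K\'atai \cite{Kat99}. It has been solved for imaginary quadratic integers by Steidl
\cite{Ste89} and K\'atai \cite{Kat94}, and for integer matrices of determinant $\pm2$ by
Barb\'e and von Haeseler \cite{BaHa06}. Digit sets in $\Z$ that do not contain $0$ were
investigated by van de Woestijne \cite{Woe08}, and $s(\alpha)$ was computed for rational
$\alpha$ in \cite{ATZ15}. In arbitrary degree the following is known. Part (a) is from
\cite{ATZ15}, where the upper bound is deduced from a theorem of Lagarias and Wang
\cite{LaWa97}. Part (b) is due to Germ\'an and Kov\'acs \cite{GeKo07}.

\begin{theo}[\cite{ATZ15}, \cite{GeKo07}] \label{theo-1.1}
Let $\alpha$ be an expanding algebraic integer.
\begin{itemize}
\item[\rm (a)] We have $s(\alpha)\leq 2q-1$, and $s(\alpha)>q$ if $|f(1)|=1$.
\item[\rm (b)] If all conjugates of $\alpha$ have modulus greater than $2$, then
$\alpha$ is the base of a number system, so $s(\alpha)=q$.
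\end{itemize}
\end{theo}

Part (b) is proved by choosing the digits as small as possible, and its hypothesis forces
$q>2^n$. We use very large digits instead. This allows us to replace the condition on the
size of the conjugates by a congruence.

\begin{theo} \label{theo-1.2}
Suppose that for some prime $p$ the polynomial $f$ has a root $\lambda\in\Z_p$ with
$\lambda\equiv 1\pmod p$ if $p$ is odd, and $\lambda\equiv 1\pmod 4$ if $p=2$.
\begin{itemize}
\item[\rm (a)] If $q\geq 3$, or if $p\nmid f'(1)$, then there are infinitely many sets
$S$ with $|S|=q$ and $S[\alpha]=\Z[\alpha]$. In particular $s(\alpha)=q$.
\item[\rm (b)] Let $\alpha$ be an algebraic integer, and let $M\subset K$ be a nonzero
$\Z[\alpha]$-module with at most $q-2$ generators. Then there are infinitely many sets $S$
with $|S|=q$ and $S[\alpha]=M$.
\end{itemize}
\end{theo}

By Hensel's lemma, (a) applies whenever $f(1)$ has an odd prime factor that does not
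divide $f'(1)$. If $q\geq n+2$, part (b) covers the ring of integers of $K$, and also
$\Z^n$ with any integer matrix of characteristic polynomial $f$ as the base.

Our next theorem does not need the congruence. We call $\alpha$ {\em nondegenerate} if no
quotient of two distinct conjugates of $\alpha$ is a root of unity.

\begin{theo} \label{theo-1.3}
Let $\alpha$ be an expanding algebraic number.
\begin{itemize}
\item[\rm (a)] If $|f(1)|=1$, then $s(\alpha)=2q-1$.
\item[\rm (b)] If $|f(1)|>1$ and $\alpha$ is nondegenerate, then $s(\alpha)\leq q+1$.
\end{itemize}
\end{theo}

Thus for nondegenerate bases $s(\alpha)$ takes only the values $q$, $q+1$ and $2q-1$.
Part (a) is a short consequence of known tiling theorems, and for rational $\alpha$ it is
in \cite{ATZ15}. The substance is in part (b), which cannot be improved:

\begin{theo} \label{theo-1.4}
Let $q\geq 5$ be a prime and let
$$
     f(x)=x(1-x^{12})^2+(q-1)(1-x^{12})+x^4+1.
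$$
Then $f$ is the minimal polynomial of a nondegenerate expanding algebraic integer
$\alpha$ with $f(0)=q$, $f(1)=2$ and $s(\alpha)=q+1$.
\end{theo}

In particular $|f(1)|=1$ is not the only obstruction to the existence of a number system,
even when $q$ is large. The obstructions are rare, however. Let $\E_n(q)$
be the set of monic integer polynomials of degree $n$ with $|f(0)|=q$ and no zero in the
closed unit disk. For fixed $n$ its cardinality is of order $q^{n-1}$.

\begin{theo} \label{theo-1.5}
Fix $n\geq 2$ and $\varepsilon>0$, and let $q\to\infty$.
\begin{itemize}
\item[\rm (a)] All but $O(q^{n-2+\varepsilon})$ polynomials in $\E_n(q)$ are irreducible
and have roots $\alpha$ with $s(\alpha)=q$.
\item[\rm (b)] For all but $o(q^{n-1})$ of them there is a set $S\subset\Z$ with
$0\in S$, $|S|=q$ and $S[\alpha]=\Z[\alpha]$.
\end{itemize}
\end{theo}

By comparison, the proportion of $\E_n(q)$ covered by Theorem \ref{theo-1.1}(b) tends to
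$2^{-n(n-1)/2}$.

A complete residue system gives finite expansions, after a translation, as soon as the
associated division map has only one cycle. To prove Theorem \ref{theo-1.2} we choose
digits that are all congruent modulo a high power of a prime ideal dividing $\alpha-1$.
Modulo this power the division map is a linear congruential generator of full period, in
the sense of Hull and Dobell \cite{HuDo62}, so every cycle is long. A long cycle contains
every short word, and one particular word, supplied by the tiling theorems of
\cite{LaWa97} and of Steiner and Thuswaldner \cite{StTh15}, forces all cycles to coincide.
The closest precedent is van de Woestijne's classification of the digit sets for base $-2$
\cite{Woe08}, in which the two digits differ by a power of $3$. The proof of Theorem
\ref{theo-1.3} borrows two further ideas. One is the linearization of powers modulo a
large prime power, familiar from Korobov's work on periodic fractions \cite{Kor72}. The
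other is to alter a digit by a high power of the base, as in \cite{Mat82} and
\cite{Woe08}.

The theorems are proved in \S2. Examples, and the cases of the Problem that remain open,
are in \S3.

\section{Proofs of Theorems}

We begin with some notation and five lemmas. Let $\Sigma$ be the set of places $v$ of $K$
with $|\alpha|_v>1$; it contains all infinite places. Put $E=\prod_{v\in\Sigma}K_v$, with
Haar measure $\mu$, and embed $K$ diagonally in $E$. Multiplication by $\alpha^{-1}$ is a
contraction of $E$. The ring of $\Sigma$-integers is $R={\mathcal O}_K[\alpha]$. It is
discrete and cocompact in $E$, and finitely generated as a $\Z[\alpha]$-module.
Multiplication by $x\in K$ scales $\mu$ by $|x|:=\prod_{v\in\Sigma}|x|_v$, and
$|x|=[R:xR]\geq1$ for $0\ne x\in R$.

By a {\em module} we mean a nonzero finitely generated $\Z[\alpha]$-submodule $L$ of $K$.
It satisfies $cR\subset L\subset c^{-1}R$ for some integer $c\geq1$. So $L$ is discrete and
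cocompact in $E$, and $[L:\alpha L]=|\alpha|=q$. A {\em residue system} for $L$ is a
complete set of representatives of $L/\alpha L$. For a finite set $D\subset K$ let
$$
    F(D):=\Bigl\{\sum_{j=1}^\infty d_j\alpha^{-j}:~d_j\in D\Bigr\},
$$
a compact subset of $E$.

From now on $M$ is either $\Z[\alpha]$ or, when $\alpha$ is an algebraic integer, an
arbitrary module. Multiplying by an integer, we may assume $M\subset R$. A residue system
$D$ for $M$ defines the {\em division map}
$$
    J(z):=\alpha^{-1}\bigl(z-d(z)\bigr),\qquad d(z)\in D,\quad d(z)\equiv z\pmod{\alpha M}.
$$
If $z$ is a periodic point of $J$, we denote the points of its cycle by $z_i$, $i\in\Z$,
where $z_0=z$ and $z_{i+1}=J(z_i)$. For a finite set $S\subset M$, an {\em $S$-path} from
$z$ to $z'$ is an identity $z=s_0+\cdots+s_{k-1}\alpha^{k-1}+\alpha^kz'$ with $k\geq1$ and
$s_j\in S$. The first lemma is standard.

\begin{lem} \label{lem-2.1}
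Let $D$ be a residue system for $M$, and let $S\subset M$ be finite.
\begin{itemize}
\item[\rm (a)] Every orbit of $J$ ends in a cycle. There are finitely many periodic
points, and each of them satisfies $z=-\sum_{i\geq1}d(z_{-i})\alpha^{-i}$.
\item[\rm (b)] If $D[\alpha]=M$, then $J$ has only one cycle.
\item[\rm (c)] If there is an $S$-path from every $z\in M$ to a fixed $z^*\in M$, then
$S'=S+(\alpha-1)z^*$ satisfies $S'[\alpha]=M$.
\end{itemize}
\end{lem}
\Proof We have $J^kz=\alpha^{-k}z-\sum_{i=1}^k d(J^{k-i}z)\alpha^{-i}$. So every orbit is
bounded in $E$, hence finite, and the formula in (a) follows by letting $k\to\infty$ along
multiples of the period. The periodic points lie in the finite set $M\cap(-F(D))$. For
(b), the digits of a finite expansion of $z$ must be $d(z),d(Jz),\dots$, so every orbit
passes through $0$. For (c), note that $z=s+\alpha z'$ is equivalent to
$z-z^*=s+(\alpha-1)z^*+\alpha(z'-z^*)$. Hence there is an $S'$-path from every point of
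$M$ to $0$.
\eproof

\begin{lem}[Lagarias--Wang, Steiner--Thuswaldner] \label{lem-2.2}
Let $B$ be a residue system for $M$ with $0\in B$, and let $L$ be the module generated by
$B$. Then $F(B)+L$ is a tiling of $E$: almost every point lies in exactly one of the sets
$F(B)+u$, $u\in L$.
\end{lem}
\Proof For algebraic integers this is \cite[Corollary 6.2 and Lemma 2.1]{LaWa97}, since
$\alpha$ acts on the lattice $M$ with irreducible characteristic polynomial. For
$M=\Z[\alpha]$ it is \cite[Theorem 2]{StTh15}.
\eproof

\medskip
Let $L$ be a module and $B\ni0$ a residue system for $L$. We treat the elements of $B$ as
letters, and put $[w]=\sum_j b_j\alpha^j$ for a word $w=b_0\cdots b_{k-1}$. For $u\in L$
there are a unique word $w'$ of length $k$ and a unique element $u\cdot w\in L$ with
\begin{equation} \label{2.1}
    u+[w]=[w']+\alpha^k(u\cdot w).
\end{equation}
So $u\cdot w$ is the carry left after adding $u$ to $w$. Clearly
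$u\cdot(w_1w_2)=(u\cdot w_1)\cdot w_2$ and $0\cdot w=0$.

\begin{lem} \label{lem-2.3}
Let $F=F(B)$, and suppose that $F+L$ is a tiling of $E$.
\begin{itemize}
\item[\rm (a)] For every $u\in L$ there is a nonempty word $w$ with $u\cdot w=0$.
\item[\rm (b)] There is a word $W$, ending in the letter $0$, such that $u\cdot W=0$ for
all $u\in L\cap(F-F)$.
\end{itemize}
\end{lem}
\Proof Let $V$ be the set of all $u\cdot w$. By \eqref{2.1} we have
$u\cdot w\in\alpha^{-k}u+F-F$, so $V$ is bounded and hence finite. The set $\alpha^kF$ is
the union of the sets $F+[w]$ over all words of length $k$, and
$$
   F+[w]+u=F+[w']+\alpha^k(u\cdot w)\subset\alpha^k(F+u\cdot w).
$$
Hence $F+\alpha^{-k}u\subset F+V$ for all $k\geq 1$. Since $F+V$ is compact, $F\subset F+V$.
In a tiling $\mu(F)>0$ and distinct tiles overlap in null sets, so $0\in V$. This proves
(a).

The set $L\cap(F-F)=\{u_1,\dots,u_r\}$ is finite. Use (a) to choose successively words
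$w_i$ with $(u_i\cdot w_1\cdots w_{i-1})\cdot w_i=0$, and take $W=w_1\cdots w_r0$.
\eproof

\medskip
We now describe our digit sets. Let $L$ be a module, and $B\ni0$ a residue system for $L$
that generates $L$. Suppose that $N\in K$ is nonzero, that $M':=NL\subset M$, and that
multiplication by $\alpha$ is bijective on $M/M'$. Then $M=\alpha M+M'$ and
$\alpha M\cap M'=\alpha M'$, so $NB$ is a residue system for $M$. It generates $M'$.
Applying Lemma \ref{lem-2.2} to $NB$ and dividing by $N$, we see that $F+L$ is a tiling,
where $F=F(B)$. Fix a word $W$ as in Lemma \ref{lem-2.3}, and let $\ell$ be its length.
Note that $W$ does not depend on $N$. For $t\in M$ put
\begin{equation} \label{2.2}
     D=t+NB.
\end{equation}
This is a residue system for $M$. Its division map $J$ induces on $M/M'$ the inverse of
the permutation $z\mapsto\alpha z+t$. Write $d(z)=t+Nb(z)$, and call $b(z)$ the
{\em letter} of $z$. The quantity
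$$
    y(z):=\frac1N\Bigl(z+\frac{t}{\alpha-1}\Bigr)
$$
satisfies $y(z)=b(z)+\alpha y(Jz)$. So for periodic $z$
\begin{equation} \label{2.3}
    y(z)=-\sum_{i\geq1}b(z_{-i})\alpha^{-i}\in -F.
\end{equation}
We say that a cycle {\em contains} a word if that word occurs in the sequence
$(b(z_i))_{i\in\Z}$.

\begin{lem} \label{lem-2.4}
Let $D$ be as in \eqref{2.2}, and let $z$ be a periodic point whose cycle contains $W$.
Then $z$ is the only periodic point in $z+M'$.
\end{lem}
\Proof Let $z'\in z+M'$ be periodic. Then $z_i'-z_i=Nu_i$ with $u_i\in L$ for all $i$, and
$u_i=y(z_i')-y(z_i)\in F-F$ by \eqref{2.3}. Moreover
$u_i+b(z_i)=b(z_i')+\alpha u_{i+1}$, that is, $u_{i+1}=u_i\cdot b(z_i)$. If $W$ occurs at
position $i$, then $u_{i+\ell}=u_i\cdot W=0$. Since $J$ is injective on periodic points,
$z'=z$.
\eproof

\begin{lem} \label{lem-2.5}
A module $L$ with at most $q-1$ generators is generated by a residue system containing
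$0$.
\end{lem}
\Proof Let $e_1,\dots,e_r$ generate $L$, with $r\leq q-1$. As $L\neq\alpha L$, we may
assume $e_1\notin\alpha L$. The quotient $\bar L=L/\Z[\alpha]e_1$ is finite. Write
$\bar L=\bar L_0\oplus\bar L_1$, where $\alpha$ is nilpotent on $\bar L_0$ and bijective
on $\bar L_1$. The projection $L\to\bar L_1$ maps $\alpha L$, and hence every coset of
$\alpha L$, onto $\bar L_1$. So there is a residue system $B$ containing $0$, $e_1$, and
elements with the same projections as $e_2,\dots,e_r$. The submodule of $\bar L$ generated
by $B$ projects onto $\bar L_1$, and therefore contains $\bar L_1$. Thus $\alpha$ is
nilpotent on $L/\langle B\rangle$. It is also surjective there, because $L=B+\alpha L$.
Hence $\langle B\rangle=L$.
\eproof

\bigskip\noindent
{\bf Proof of Theorem \ref{theo-1.2}.}~~The root $\lambda$ defines an embedding of $K$ in
$\Q_p$. Let $\fp$ be the corresponding prime of $K$ and $\nu$ its valuation. Since
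$\nu(\alpha)=0$, we have $\fp\notin\Sigma$. Among a minimal set of generators
$e_1,\dots,e_\kappa$ of $M$, let $t=e_1$ have the least valuation $\nu_0$. For
$m>\nu_0$ put
$$
     M_m:=\{z\in M:~\nu(z)\geq m\}.
$$
The group $M/M_m$ is cyclic of order $p^{m-\nu_0}$, it is generated by $t$, and $\alpha$
acts on it bijectively, as multiplication by $\lambda$.

\vspace{1ex}\noindent
{\it Claim 1: There is a module $L$, generated by a residue system $B\ni0$, such that
for infinitely many $m$ we have $M_m=N_mL$ with $N_m\in K$.}
\vspace{1ex}

\noindent
{\it Proof of Claim 1.} Suppose first that $\kappa\leq q-2$. This covers part (b), and
part (a) for $q\geq3$. Choose $c$ with $cR\subset M\subset R$. For infinitely many $m$ the
ideal $\fp^mR$ is principal, say $\fp^mR=N_mR$. Then $M_m=M\cap N_mR$, so
$$
     cR\subset N_m^{-1}M_m\subset R.
$$
Since $R/cR$ is finite, the same module $L=N_m^{-1}M_m$ occurs for infinitely many $m$.
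Choose integers $c_i$ with $e_i-c_it\in M_m$, and an integer
$\lambda'\equiv\lambda\pmod{p^m}$. Then $M_m$ is generated by the $\kappa+1$ elements
$$
   p^{m-\nu_0}t,\quad(\alpha-\lambda')t,\quad e_2-c_2t,\ \dots,\ e_\kappa-c_\kappa t.
$$
So Lemma \ref{lem-2.5} applies to $L$.

In the remaining case $q=2$, $M=\Z[\alpha]$, $t=1$ and $p\nmid f'(1)$. The leading
coefficient of $f$ is less than $q$ in absolute value, so $M$ is an order in $K$. Let
$\fm=(p,\alpha-1)$, and write $f(x)=f(1)+(x-1)f_1(x)$. Then $p\mid f(1)$ and
$f_1(\alpha)\notin\fm$, so $p$ generates the maximal ideal of the localization of $M$ at
$\fm$. Hence $\fm$ is invertible and $M_m=\fm^m$. The Picard group of an order is finite,
so $M_m$ is principal for infinitely many $m$. Take $L=\Z[\alpha]$ and $B=\{0,1\}$.
\esubproof

\vspace{1ex}
For such an $m$ let $N=N_m$, $M'=M_m$ and $D=t+NB$. The $k$-th iterate of
$z\mapsto\alpha z+t$ sends $0$ to $t(\alpha^k-1)/(\alpha-1)$. By the hypothesis on
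$\lambda$, the $p$-adic valuation of $(\lambda^k-1)/(\lambda-1)$ equals that of $k$. So
this map permutes $M/M'$ in a single cycle, and
\begin{equation} \label{2.4}
   \mbox{every cycle of $J$ meets all $p^{m-\nu_0}$ cosets of $M'$ in $M$.}
\end{equation}

\noindent
{\it Claim 2: If $m$ is large, then every cycle of $J$ contains $W$.}
\vspace{1ex}

\noindent
{\it Proof of Claim 2.} Comparing the covolumes of $M'$ and $L$, we see that $|N|$ is a
constant multiple of $p^m$. Let $z\ne z'$ be periodic points such that
$b(z_i)=b(z_i')$ for $0\leq i<k$. Then $z-z'\in\alpha^kR$, while $z-z'\in N(F-F)$ by
\eqref{2.3}. Hence
$$
     q^k\leq|z-z'|\leq Cp^m,
$$
where $C\geq 1$ does not depend on $m$. Let $k$ be the least multiple of $\ell$ with
$q^k>Cp^m$. Then a periodic point is determined by its first $k$ letters. By \eqref{2.4},
every cycle contains at least $p^{m-\nu_0}$ different words of length $k$. If it does not
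contain $W$, then
$$
   p^{m-\nu_0}\leq(q^\ell-1)^{k/\ell}=q^k(1-q^{-\ell})^{k/\ell}
   \leq Cq^\ell p^m(1-q^{-\ell})^{k/\ell}.
$$
This fails for large $m$, because $k\to\infty$.
\esubproof

\vspace{1ex}
By Claim 2 and Lemma \ref{lem-2.4}, each coset of $M'$ contains at most one periodic
point. By \eqref{2.4}, $J$ therefore has only one cycle. If $z^*$ is a point on it, then
$S=D+(\alpha-1)z^*$ satisfies $S[\alpha]=M$ by Lemma \ref{lem-2.1}. Since
$S-S\subset M_m$, we obtain infinitely many different sets $S$ as $m\to\infty$.
\eproof

\bigskip\noindent
{\bf Proof of Theorem \ref{theo-1.3}.}~~Let $M=L=\Z[\alpha]$ and $B=\{0,1,\dots,q-1\}$.
Put $g=|f(1)|$, so that $M/(\alpha-1)M\cong\Z/g\Z$.

\vspace{2mm}\noindent
(a)~~By Lemma \ref{lem-2.3}(a) and \eqref{2.1}, every $u\in M$ has the form $[w']-[w]$.
Hence $(B-B)[\alpha]=M$ and $s(\alpha)\leq2q-1$.

Conversely let $S[\alpha]=M$, and suppose that $s$ is the only element of $S$ in its class
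modulo $\alpha$. As $g=1$, the number $z=s/(1-\alpha)$ lies in $M$. Since $z=s+\alpha z$,
every digit in a finite expansion of $z$ equals $s$. If this expansion has length $k$, then
$z=z(1-\alpha^k)$, so $s=0$. Thus every nonzero class contains at least two elements of $S$,
and $|S|\geq2q-1$.

\vspace{2mm}\noindent
(b)~~Let $j\geq n$ be a large integer, and put $T=g^n$ and $P=g^j$. Let $\PP$ be the set
of primes of $R$ dividing $\alpha-1$. It is nonempty, because $\alpha-1$ is not a unit of
$M$ and $R$ is integral over $M$. Since $\alpha^P\neq1$, we can write
$$
     \alpha^P-1=(\alpha-1)^r\gamma,\qquad\gamma\in M\setminus(\alpha-1)M.
$$
The group $1+(\alpha-1)M$ modulo $(\alpha-1)^{j+1}$ has order $g^j$, so $r>j$. We use the
digit set \eqref{2.2} with
$$
     t=1,\qquad N=(\alpha-1)^{2r-1}.
$$
The map $J$ may now have many cycles. We show that a single extra digit connects them.

\vspace{1ex}\noindent
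{\it Claim 1: If $j$ is large, then on every cycle of $J$ the word $W$ occurs at positions
in every residue class modulo $T$.}
\vspace{1ex}

\noindent
{\it Proof of Claim 1.} We first make some choices that do not depend on $j$. Let
$X=E/M$. The set of all sums $-\sum_{i\geq1}b_{-i}\alpha^{-i}$ with
$b_{-\ell}\cdots b_{-1}\neq W$ is a union of $q^\ell-1$ translates of $-\alpha^{-\ell}F$.
It is compact and has measure less than $\mu(F)$, which is the covolume of $M$. So the
complement $U$ of its image in $X$ is open and nonempty. By \eqref{2.3}, if $z$ is periodic
and the image of $y(z)$ lies in $U$, then the $\ell$ letters preceding $z$ form the word
$W$.

Choose a real trigonometric polynomial on $X$ that has positive mean and is negative
outside $U$. Let $\Xi$ be the finite set of nontrivial characters occurring in it.
Averaging the polynomial along $x+k\eta$, $k\geq0$, we see that for $x,\eta\in X$
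\begin{equation} \label{2.5}
   \mbox{if $\chi(\eta)\neq1$ for all $\chi\in\Xi$, then $x+k\eta\in U$ for some $k\geq0$.}
\end{equation}

For a rational prime $p$ lying below a prime of $\PP$, let $A_p$ be the product of the
fields $K_\fp$ with $\fp\in\PP$ and $\fp\mid p$. Let $\|\cdot\|_p$ be the maximum of the
absolute values extending that of $\Q_p$, and let $\Tr_p:A_p\to\Q_p$ be the trace. Let
$\psi_v$ be the standard additive characters of the completions of $K$. Thus
$\prod_v\psi_v=1$ on $K$, and at a finite place $\psi_v(x)$ is $e^{2\pi i\theta}$, where
$\theta$ is the $p$-adic fractional part of the local trace of $x$. Each $\chi\in\Xi$ has
the form $\chi(x)=\prod_{v\in\Sigma}\psi_v(\xi x)$ with $0\neq\xi\in K$; see \cite{Tat67}.
Let $\xi_\chi\in R$ be a positive integer multiple of $\xi$. Suppose that
$x\in R[1/(\alpha-1)]$ and $\chi(x)=1$. Then $\prod_{v\in\Sigma}\psi_v(\xi_\chi x)=1$, and
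so $\prod_{\fp\in\PP}\psi_\fp(\xi_\chi x)=1$. The contributions of different rational
primes are roots of unity of coprime orders. Hence, for $x\in R[1/(\alpha-1)]$,
\begin{equation} \label{2.6}
   \mbox{if $|\Tr_p(\xi_\chi x)|_p>1$ for some $p$, then $\chi(x)\neq1$.}
\end{equation}

Next, there is a $\delta>0$ with the following property. For every such $p$ and every
$\eta\in A_p$, each residue class modulo $T$ contains an $i\geq0$ with
\begin{equation} \label{2.7}
   |\Tr_p(\xi_\chi\alpha^i\eta)|_p\geq\delta\|\eta\|_p\quad\mbox{for all }\chi\in\Xi.
\end{equation}
By homogeneity and compactness it suffices to find, for each $\eta\neq0$, an $i$ in the
given class for which these traces are all nonzero. Since $\alpha$ is nondegenerate,
$\Q(\alpha^a)=K$ for every $a\geq1$, so the powers of $\alpha^a$ span $A_p$ over $\Q_p$.
As the trace form is nondegenerate, every infinite arithmetic progression contains an $i$
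with $\Tr_p(\xi_\chi\alpha^i\eta)\neq0$. Since $\alpha^{p^a}\to1$ in $A_p$, the trace is
then nonzero on an infinite subprogression. Treating the characters $\chi\in\Xi$ one after
another gives \eqref{2.7}.

Finally, by the Artin--Rees lemma there is an integer $C$ with
$M\cap(\alpha-1)^CR\subset(\alpha-1)M$.

Now let $z$ be periodic. Then $y=y(z)=u/(\alpha-1)^{2r}$, where $u=1+(\alpha-1)z$ is a
unit at every prime of $\PP$. Put
$$
     \eta=(\alpha^P-1)y=\frac{\gamma u}{(\alpha-1)^r}.
$$
We have $(\alpha^P-1)\eta=\gamma^2u\in M$. Therefore, for $i,k\geq0$,
\begin{equation} \label{2.8}
    y(z_{-i-kP})\equiv\alpha^{i+kP}y\equiv\alpha^iy+k\alpha^i\eta\pmod M.
\end{equation}
Since $\gamma\notin(\alpha-1)^CR$, there is a $\fp\in\PP$ with
$\nu_\fp(\gamma)<C\nu_\fp(\alpha-1)$. For $r>C$ this gives $\nu_\fp(\eta)<C-r$. So if $j$
is large, independently of $z$, then $\|\eta\|_p>1/\delta$ for the prime $p$ below $\fp$.
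By \eqref{2.6} and \eqref{2.7}, each class modulo $T$ contains an $i\geq0$ with
$\chi(\alpha^i\eta)\neq1$ for all $\chi\in\Xi$. By \eqref{2.5} and \eqref{2.8}, the image
of $y(z_{-i-kP})$ lies in $U$ for some $k$. As $T$ divides $P$, the claim follows.
\esubproof

\vspace{1ex}
Fix such a $j$. Let $G=M/NM$, a ring of order $g^{2r-1}$. Let $Q_0$ be a common multiple
of $T$, of the order of $\alpha$ in $G^\times$, and of the lengths of all cycles of $J$.
Put $Q=|G|Q_0$ and
$$
     S=D\cup\{1-\alpha^Q\}.
$$

\noindent
{\it Claim 2: From every periodic point there are $S$-paths into all cosets of $NM$.}
\vspace{1ex}

\noindent
{\it Proof of Claim 2.} Let $z$ be periodic, and let $I_0$ be the set of $i\in[0,Q)$ with
$d(z_i)=1$, that is, with $b(z_i)=0$. We have $z=\sum_{i<Q}d(z_i)\alpha^i+\alpha^Qz$.
Replacing the digit $1$ by $1-\alpha^Q$ at the positions in a subset $I\subset I_0$, we
obtain an $S$-path from $z$ to
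$$
     z+\sum_{i\in I}\alpha^i.
$$
Each class modulo $Q_0$ that meets $I_0$ does so in $|G|$ points, and the image of
$\alpha^i$ in $G$ is constant on it. So the sums $\sum_{i\in I}\alpha^i$ fill the subgroup
$H$ of $G$ generated by the $\alpha^i$, $i\in I_0$.

Since $W$ ends in the letter $0$, Claim 1 shows that $I_0$ meets every class modulo $T$.
Let $p$ be a prime dividing $g$. Then $G/pG\cong\F_p[x]/(x-1)^e$ with $e\leq n$, and $p^n$
divides $T$, so $\alpha^T=1$ in $G/pG$. The powers of $\alpha$ generate $G$ additively, and
hence $H+pG=G$. This holds for every prime dividing $|G|$, so $H=G$.
\esubproof

\vspace{1ex}
Fix a periodic point $z^*$. From any $z\in M$ the map $J$ leads to a periodic point, and
by Claim 2 an $S$-path leads from there to some $z'\in z^*+NM$. If $k$ is a large multiple
of $Q_0$, then $J^kz'$ is periodic and congruent to $J^kz^*=z^*$ modulo $N$. By Claim 1 and
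Lemma \ref{lem-2.4}, $J^kz'=z^*$. Now Lemma \ref{lem-2.1}(c) gives
$s(\alpha)\leq|S|=q+1$.
\eproof

\bigskip\noindent
{\bf Proof of Theorem \ref{theo-1.4}.}~~The polynomial $f$ is monic, with $f(0)=q$,
$f'(0)=1$ and $f(1)=2$. For $x=e^{i\theta}$ the term $x(1-x^{12})^2$ has modulus
$2(1-\cos12\theta)$, so
$$
   {\rm Re}\,f(x)\geq(q-3)(1-\cos12\theta)+1+\cos4\theta>0.
$$
By the maximum principle $f$ has no zero in the closed unit disk. Hence no nonconstant
factor of $f$ has constant term $\pm1$, and as $q$ is prime, $f$ is irreducible. Since $0$
is a simple root of $f$ modulo $q$, a given prime above $q$ in the splitting field divides
exactly one root of $f$. The Galois group is transitive, so no quotient of two distinct
roots is a unit. Thus $\alpha$ is nondegenerate, and $s(\alpha)\leq q+1$ by Theorem
\ref{theo-1.3}.

Let $D$ be any residue system for $M=\Z[\alpha]$. By Lemma \ref{lem-2.1}(b) it remains to
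show that $J$ has at least two cycles. Since $f\equiv x^4+1$ modulo $x^{12}-1$,
$$
    G:=M/(\alpha^{12}-1)M\cong\Z[x]/(x^{12}-1,x^4+1)\cong\F_2[x]/(x+1)^4.
$$
This ring has $16$ elements, and $\alpha^4=1$ in it.

Suppose that all digits have the same image $t$ in $G$. Then $J$ induces on $G$ the
inverse of $z\mapsto\alpha z+t$. The eighth iterate of this permutation is the identity, so
it has at least two orbits. Above each of them lies a cycle of $J$.

Otherwise there are $d,d'\in D$ with $d'-d\neq0$ in $G$. Every element of $G$ is a
polynomial in $\alpha$ of degree less than $4$ with coefficients $0$ and $1$. So the values
in $G$ of the words of length $4$ in $d$ and $d'$ fill the coset
$$
     d(1+\alpha+\alpha^2+\alpha^3)+(d'-d)G.
$$
The element $1+\alpha+\alpha^2+\alpha^3=(1+\alpha)^3$ lies in every nonzero ideal of $G$.
Hence one of these words, say $w$, has value $0$ in $G$. So does each of the two words of
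length $12$ obtained by appending to $w$ eight copies of $d$ or eight copies of $d'$.
If $w^*$ is either of them, then $[w^*]/(1-\alpha^{12})$ lies in $M$, and it is a periodic
point whose digit sequence is $w^*$ repeated. The digit $d$ has different frequencies in
these two sequences, so the two cycles are different.
\eproof

\bigskip\noindent
{\bf Proof of Theorem \ref{theo-1.5}.}~~Write $f=\sum_{k=0}^na_kx^k$, where $a_n=1$ and
$a_0=\pm q$. If $f\in\E_n(q)$, then $|a_k|\leq\binom nk q$. Applying this bound to the
factors of $f$ and summing over the divisors of $q$, we see that only
$O(q^{n-2+\varepsilon})$ members of $\E_n(q)$ are reducible. We discard them.

\vspace{2mm}\noindent
(a)~~The integer $c=f(1)-f'(1)$ is $O(q)$ and does not depend on $a_1$. It never vanishes
if $n=2$, and it vanishes for $O(q^{n-2})$ polynomials if $n\geq3$. Fix all coefficients
except $a_1$, with $c\neq0$. If $s(\alpha)>q$, then by Theorem \ref{theo-1.2} every prime
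factor of $f(1)$ divides $2c$. The number of positive integers up to $Y$ with this
property is at most
$$
    Y^{\varepsilon/2}\prod_{p\mid2c}(1-p^{-\varepsilon/2})^{-1}
    =O\bigl(Y^{\varepsilon/2}|c|^{\varepsilon/2}\bigr).
$$
Since $0\ne f(1)=O(q)$, this leaves $O(q^\varepsilon)$ values of $a_1$.

\vspace{2mm}\noindent
(b)~~Let $\Omega\subset\R^{n-1}$ be the set of vectors $(r_k)$ for which
$1+r_1x+\cdots+r_{n-1}x^{n-1}$ has no zero in the closed unit disk. It is bounded and
open. Its boundary is null, since the resultant of this polynomial and its reciprocal
vanishes there. By Hurwitz's theorem, the vectors $(a_k/a_0)_{0<k<n}$ with $f\in\E_n(q)$
lie within distance $o(1)$ of $\Omega$. So it suffices to treat those $f$ whose vector lies
in a fixed compact subset of $\Omega$. For these $f$ and large $q$ we have
$|f(x)|\geq\delta q$ on a disk $|x|\leq1+\delta$, with $\delta>0$ fixed. Hence
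$1/f(x)=\sum_kc_kx^k$ with $\sum_k|c_k|\leq C/q$, for a fixed $C\geq1$.

We use Brunotte's basis \cite{Bru01} of $\Z[\alpha]$, namely
$\omega_k=\sum_{i\geq k}a_i\alpha^{i-k}$ for $1\leq k\leq n$. For $h\in\Z^n$ put
$z(h)=\sum_kh_k\omega_k$ and $\varphi(h)=\sum_{k=1}^na_kh_k$. For every integer $h_0$,
\begin{equation} \label{2.9}
   z(h_1,\dots,h_n)=a_0h_0+\varphi(h_1,\dots,h_n)+\alpha\,z(h_0,\dots,h_{n-1}).
\end{equation}
So for a residue system $D\subset\Z$, a cycle of $J$ is given by a periodic integer
sequence $(h_i)$, and its digits are $d_i=\sum_{k=0}^na_kh_{i+k}$. Inverting this relation
gives
\begin{equation} \label{2.10}
     \max_i|h_i|\leq\frac Cq\max_i|d_i|.
\end{equation}

Apart from $O(q^{n-2})$ polynomials, $\varphi$ is injective modulo $q$ on the box
$\|h\|_\infty\leq2^nC^2$. Indeed, failure for large $q$ means that
$(a_1,\dots,a_{n-1})$ satisfies one of boundedly many nontrivial linear congruences modulo
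$q$ with bounded coefficients. Assume injectivity, and let $\Gamma$ be the smaller box
$\|h\|_\infty\leq C$. Complete $\varphi(\Gamma)$ to a residue system $D$ using integers
from $[0,q)$. Then $0\in D$, and all digits have absolute value at most $2^nCq$. By
\eqref{2.9}, $J$ sends $z(h)$ to $z(0,h_1,\dots,h_{n-1})$ for $h\in\Gamma$. So the orbit
of such a point reaches the fixed point $0$.

Consider any cycle. By \eqref{2.10} it lies in the larger box. If it uses a digit from
$\varphi(\Gamma)$, then by injectivity it contains a point $z(h)$ with $h\in\Gamma$. If it
does not, then its digits lie in $[0,q)$, and \eqref{2.10} gives the same conclusion. Hence
$\{0\}$ is the only cycle, and $D[\alpha]=\Z[\alpha]$.
\eproof

\section{Examples and Open Questions}

The condition in Theorem \ref{theo-1.2} can usually be checked from the two integers
$f(1)$ and $f'(1)$. For instance, $f=2x^2+2x+3$ has $f(1)=7$ and $f'(1)=6$. So
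$s(\alpha)=3$, although $\alpha$ is not an algebraic integer and its conjugates have
modulus $\sqrt{3/2}$.

\begin{exam} {\rm The construction is explicit in base $-3$. Take $p=2$, $t=1$, $N=2^m$
and $B=\{-1,0,1\}$, so that
$$
    D=\{1-2^m,\ 1,\ 1+2^m\},\qquad m\geq1.
$$
Here $F=[-\frac12,\frac12]$, and by \eqref{2.3} every periodic point satisfies
$|z-\frac14|\leq2^{m-1}$. There are exactly $2^m$ such integers, and by \eqref{2.4} they
form a single cycle. This cycle passes through $0$, so $D[-3]=\Z$. Van de Woestijne
\cite{Woe08} left open whether the bases $\pm3$ have infinitely many valid digit sets
without zero. This settles the case of base $-3$.}
\eproof
\end{exam}

\begin{exam} {\rm The value of $s(\alpha)$ can change drastically between neighboring
polynomials. For $q\geq9$ and $k=1,2,3$, the polynomial
$$
    f_k(x)=x^2-(q+1-k)x+q
$$
is irreducible and has two real roots greater than $1$, the smaller being $1+O(1/q)$. We
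have $f_k(1)=k$. By Theorem \ref{theo-1.3}, a root of $f_1$ needs $2q-1$ digits, while a
root of $f_2$ or $f_3$ needs at most $q+1$. If $q\not\equiv1\pmod3$, then
$3\nmid f_3'(1)$, and a root of $f_3$ needs exactly $q$.}
\eproof
\end{exam}

We have not obtained a complete characterization of the bases with $s(\alpha)=q$. Suppose
that $\alpha$ is nondegenerate and $|f(1)|>1$, but Theorem \ref{theo-1.2} does not apply.
Then $s(\alpha)\in\{q,q+1\}$, and both values occur: the first for $\alpha=3$, the second
in Theorem \ref{theo-1.4}. Is there a simple way to tell them apart? For degenerate bases
our proof of Theorem \ref{theo-1.3}(b) breaks down at \eqref{2.7}. The problem in
\cite{ATZ15} also includes bases whose conjugates all lie on the unit circle. For these the
division map is not a contraction, and our method says nothing.

Finally, the digit sets of Theorem \ref{theo-1.2} do not contain $0$, and there is an
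obstruction to including it. Suppose that a nonzero word $w$ of length $k$ in the letters
$0,1$ has $[w]\in(\alpha^k-1)\Z[\alpha]$. If a residue system contains $0$ and $d\neq0$,
then $d[w]/(1-\alpha^k)$ is a nonzero periodic point, so we do not have a number system.
For $k=1$ this is the obstruction $|f(1)|=1$. We expect that there is no other.

\begin{conj}
Let $\alpha$ be an expanding algebraic number.
\begin{itemize}
\item[\rm (a)] If $|f(1)|>1$, then $s(\alpha)\leq q+1$, whether or not $\alpha$ is
degenerate.
\item[\rm (b)] Let $\alpha$ be an algebraic integer. Suppose that for no $k\geq1$ is
$\alpha^k-1$ a divisor, in $\Z[\alpha]$, of a nonempty sum of distinct powers $\alpha^j$
with $0\leq j<k$. Then there is a set $S$ with $0\in S$, $|S|=q$ and
$S[\alpha]=\Z[\alpha]$.
\end{itemize}
\end{conj}

\begin{thebibliography}{99}

\bibitem{ATZ15} S. Akiyama, J. M. Thuswaldner and T. Za\"{\i}mi,
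{\em Comments on the height reducing property II}, Indag. Math. {\bf 26} (2015), 28--39.

\bibitem{BaHa06} A. Barb\'e and F. von Haeseler, {\em Binary number systems for $\Z^k$},
J. Number Theory {\bf 117} (2006), 14--30.

\bibitem{Bru01} H. Brunotte, {\em On trinomial bases of radix representations of algebraic
integers}, Acta Sci. Math. (Szeged) {\bf 67} (2001), 521--527.

\bibitem{GeKo07} L. Germ\'an and A. Kov\'acs, {\em On number system constructions},
Acta Math. Hungar. {\bf 115} (2007), 155--167.

\bibitem{HuDo62} T. E. Hull and A. R. Dobell, {\em Random number generators},
SIAM Rev. {\bf 4} (1962), 230--254.

\bibitem{Kat94} I. K\'atai, {\em Number systems in imaginary quadratic fields},
Ann. Univ. Sci. Budapest. Sect. Comput. {\bf 14} (1994), 91--103.

\bibitem{Kat99} I. K\'atai, {\em Construction of number systems in algebraic number
fields}, Ann. Univ. Sci. Budapest. Sect. Comput. {\bf 18} (1999), 103--107.

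\bibitem{Kor72} N. M. Korobov, {\em On the distribution of digits in periodic fractions},
Math. USSR-Sb. {\bf 18} (1972), 659--676.

\bibitem{LaWa97} J. C. Lagarias and Y. Wang, {\em Integral self-affine tiles in $\R^n$ II:
Lattice tilings}, J. Fourier Anal. Appl. {\bf 3} (1997), 83--102.

\bibitem{Mat82} D. W. Matula, {\em Basic digit sets for radix representation},
J. Assoc. Comput. Mach. {\bf 29} (1982), 1131--1143.

\bibitem{Ste89} G. Steidl, {\em On symmetric radix representation of Gaussian integers},
BIT {\bf 29} (1989), 563--571.

\bibitem{StTh15} W. Steiner and J. M. Thuswaldner, {\em Rational self-affine tiles},
Trans. Amer. Math. Soc. {\bf 367} (2015), 7863--7894.

\bibitem{Tat67} J. T. Tate, {\em Fourier analysis in number fields and Hecke's
zeta-functions}, in: Algebraic Number Theory (J. W. S. Cassels and A. Fr\"ohlich, eds.),
Academic Press, 1967, 305--347.

\bibitem{Vin93} A. Vince, {\em Replicating tessellations}, SIAM J. Discrete Math.
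{\bf 6} (1993), 501--521.

\bibitem{Woe08} C. van de Woestijne, {\em Noncanonical number systems in the integers},
J. Number Theory {\bf 128} (2008), 2914--2938.

\end{thebibliography}

\end{document}
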